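# Optimal remainder estimates for Robin problems with a discontinuous coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grubb proved that the s-numbers of the difference between the resolvents of two Robin realizations of an elliptic operator, on a smooth bounded domain in $\mathbb R^n$, satisfy $s_jj^{3/(n-1)}\to c$ when the Robin coefficients $b_1,b_2$ are piecewise $C^\varepsilon$. We show that the error is $O(j^{-\vartheta})$, where
$$\vartheta=\min\Big\{\frac{\varepsilon}{3+\varepsilon},\ \frac{\varepsilon}{n-1},\ \frac1{n-1}\Big\}.$$
The $b_i$ may be arbitrary bounded complex functions. Only $b_2-b_1$ needs regularity, and it may have both jumps and zeros. For $\varepsilon\le1$, Hölder continuity in the $L_1$ sense suffices. In these classes the exponent is optimal for every $n$ and $\varepsilon$. The main auxiliary result is an eigenvalue count for rough symbols on a discrete torus, with an error controlled by the total variation.

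## Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary $\Sigma$, and let
$$A=-\sum_{j,k=1}^n\partial_j(a_{jk}\partial_k)+a_0$$
have coefficients in $C^\infty(\overline\Omega)$. We assume that the associated form $a(u,v)$ is Hermitian and coercive on $H^1(\Omega)$. For complex $b_1,b_2\in L_\infty(\Sigma)$, the forms $a(u,v)+(b_i\gamma_0u,\gamma_0v)$ define realizations $\widetilde A_i$ of the Robin conditions $\nu u=b_i\gamma_0u$. Here $\gamma_0$ is the trace and $\nu$ the interior conormal derivative. Fix $\lambda\in\varrho(\widetilde A_1)\cap\varrho(\widetilde A_2)$ and set
$$G=(\widetilde A_1-\lambda)^{-1}-(\widetilde A_2-\lambda)^{-1},\qquad b=b_2-b_1,\qquad d=n-1.$$

The study of such differences goes back to Birman [B62]. Behrndt, Langer, Lobanov, Lotoreichik and Popov [BLLLP10] found that two Robin resolvents are closer to each other than to the Dirichlet resolvent. Grubb [G11] then proved that
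$$s_j(G)\,j^{3/d}\to C(b)^{3/d},\qquad C(b)=(2\pi)^{-d}\operatorname{vol}\{(x,\xi)\in T^*\Sigma:\mathfrak a(x,\xi)<|b(x)|\},\tag{0.1}$$
when $b_1,b_2$ are piecewise $C^\varepsilon$ with jumps at smooth hypersurfaces. In this formula $\mathfrak a=(|p^0|\,\|\tilde k^0\|_{L_2(\mathbb R_+)})^{-2}$, where $p^0$ is the principal symbol of the Neumann-to-Dirichlet operator and $\tilde k^0$ is the principal symbol-kernel of the Dirichlet Poisson operator. The function $\mathfrak a$ is positive and homogeneous of degree 3 in $\xi$; for $A=-\Delta$ it is $2|\xi|^3$. Related asymptotics for nonsmooth operators were obtained in [G14], and Rozenblum [R24] extended (0.1) to real $b_i$ satisfying only integrability conditions. These results give no rate of convergence in (0.1).

When the $b_i$ are smooth and $b$ has no zeros, the problem reduces to an elliptic pseudodifferential operator ($\psi$do) on $\Sigma$, and Hörmander's theorem [H68] gives the rate $O(j^{-1/d})$. See [G10], Sect. 10, and, for $\delta$-interactions, Behrndt, Grubb, Langer and Lotoreichik [BGLL15]. Remainders for $\psi$do's of negative order were studied by Andreev [A86]. Sharp remainders for operators with nonsmooth coefficients are due to Zielinski [Z99], Bronstein and Ivrii [BI03] and Mikkelsen [M22], under hypotheses that exclude jumps.

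Our purpose is to determine the rate in (0.1). By $C^\varepsilon$ we mean $C^{m,\varepsilon-m}$ with $0<\varepsilon-m\le1$. We call $b$ *piecewise $C^\varepsilon$* if $\Sigma$ is a finite disjoint union of sets $\Sigma_i$ on which $b$ equals functions $\beta_i\in C^\varepsilon(\Sigma)$, and the $t$-neighbourhood of $\Gamma=\bigcup\partial\Sigma_i$ has measure $O(t)$. Lipschitz interfaces, corners and crossings are thus allowed. Define classes $\mathcal B^\varepsilon$ as follows.

- For $0<\varepsilon\le1$, $\mathcal B^\varepsilon$ consists of the bounded $b$ with $\|b(\cdot+h)-b\|_{L_1}\le C|h|^\varepsilon$ in local coordinates. It contains the piecewise $C^\varepsilon$ functions, and $\mathcal B^1=BV\cap L_\infty$.
- For $\varepsilon>1$, $\mathcal B^\varepsilon$ consists of the piecewise $C^\varepsilon$ functions.

Let $\mathcal N(\tau)=\#\{j:s_j(G)>\tau^{-3}\}$.

**Theorem 0.1.** *Let $b_1,b_2\in L_\infty(\Sigma)$ and $b=b_2-b_1\in\mathcal B^\varepsilon$, $\varepsilon>0$.*

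$1^\circ$ *For $\tau\to\infty$,*
$$\mathcal N(\tau)=C(b)\tau^d+O(\tau^\kappa),\qquad \kappa=\max\Big\{\frac{3d}{3+\varepsilon},\,d-\varepsilon,\,d-1\Big\}.\tag{0.2}$$
*When $C(b)>0$, this is equivalent to*
$$s_j(G)\,j^{3/d}=C(b)^{3/d}+O(j^{-\vartheta}),\qquad\vartheta=1-\frac\kappa d=\min\Big\{\frac\varepsilon{3+\varepsilon},\frac\varepsilon d,\frac1d\Big\}.\tag{0.3}$$

$2^\circ$ *If moreover $\inf|b|>0$, $\varepsilon\le1$ and $\varepsilon<d$, then* (0.2) *holds with $\kappa=d-\varepsilon$.*

$3^\circ$ *The exponent $\kappa$ in $1^\circ$ cannot be lowered for any $n$ and $\varepsilon$. If $n\le4$ or $\varepsilon\ge1$, it cannot be lowered even for real $b\in C^\varepsilon(\Sigma)$.*

Jumps therefore cost nothing: Hörmander's rate $j^{-1/d}$ holds, without a logarithm, for piecewise $C^3$ functions when $n=3$, for piecewise $C^{3/2}$ functions when $n=4$, and for bounded functions of bounded variation when $n\ge5$. For $n\ge3$ it also holds for every $b\in\mathcal B^1$ that is bounded away from zero.

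One question is left open. For $n\ge5$ and $\varepsilon<1$ our extremal example is in $\mathcal B^\varepsilon$ but is not Hölder continuous, and we do not determine the best exponent in the smaller class $C^\varepsilon$.

Section 1 reduces the problem to a system on a torus, starting as in [G11] from the Dirichlet Poisson operator. Section 2 treats one frequency scale, Section 3 adds up the scales, and Section 4 estimates the resulting error. Section 5 gives the examples.

Several devices are borrowed. The gluing by rotations is modelled on the excision argument of relative index theory [GL83]. Section 3 uses Cwikel's splitting [C77], Bony's paraproducts [B81] and sampling in the manner of [FJ85]. Counting eigenvalues through the eigenphases of a unitary path is classical; Tang and Wang recently used it for Pólya's conjecture, see Baur [B26]. The calculus of $\psi$do's and of boundary operators is used freely, cf. [T81], [G96].

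## 1. Reduction to the boundary

We write $N_\pm$ for the positive and negative index of a Hermitian form, $\|\cdot\|_s$ for Sobolev norms, $\Lambda_0=(1-\Delta_\Sigma)^{1/2}$ and $\mathbb T=\mathbb R^d/\mathbb Z^d$. The parameter $\tau$ is large, and constants are independent of it. Fix a smooth radial nonincreasing function $\varphi$, equal to 1 for $|\xi|\le1$ and to 0 for $|\xi|\ge2$, and put $\varphi_k(\xi)=\varphi(2^{-k}\xi)-\varphi(2^{1-k}\xi)$. For $v\in\mathbb C$ let
$$\widehat v=-\begin{pmatrix}0&\bar v\\ v&0\end{pmatrix}.$$

Take a bounded Borel representative of $b$. With a large constant $\mu_0$, define a local wave number $\mu$ by
$$1/\mu(x)=\min\Big\{1/\mu_0,\ \inf_y\big(\tau^{-1}|b(y)|^{-1/3}+\operatorname{dist}(x,y)\big)\Big\}.$$
Then $1/\mu$ is 1-Lipschitz, $\tau^3|b|\le\mu^3$, $\mu_0\le\mu\le C\tau$, and
$$\mu(x)^3\le8^k+\tau^3\sup_{\operatorname{dist}(x,y)\le2^{-k}}|b(y)|\qquad\text{when }2^k\ge\mu_0.\tag{1.1}$$

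**Lemma 1.1.** *Let $\Lambda$ be an invertible elliptic classical $\psi$do of order 1 on $\Sigma$. Then $\Lambda^{-1}=S+S'$, where*
$$\|\mu^2Sw\|_0+\|S'w\|_2\le C\|\mu w\|_0,$$
*with $C$ independent of $\tau$ and $\mu_0$.*

*Proof.* Choose cutoffs $\chi_k$, equal to 1 where $\mu\le2^k$ and to 0 where $\mu\ge2^{k+1}$, with $\partial^\alpha\chi_k=O(2^{k|\alpha|})$. Put $S=\sum_{k\ge0}\chi_k\varphi_k(\Lambda_0)\Lambda^{-1}$. The kernel of $\varphi_k(\Lambda_0)\Lambda^{-1}$ has $x$-derivatives
$$O\big(2^{k(d-1+|\alpha|)}\langle2^k\operatorname{dist}(x,y)\rangle^{-N}\big)\quad\text{for all }N,$$
by [T81], Ch. XII.

For $x\in\operatorname{supp}\chi_k$ we have $\mu(x)\le\mu(y)(1+2^{k+1}\operatorname{dist}(x,y))$. Since $\sum_{2^{k+1}\ge\mu}2^{-k}\mu\le C$, it follows that $\mu^2|Sw|$ is bounded by a constant times the Hardy–Littlewood maximal function of $\mu w$.

For $x\in\operatorname{supp}(1-\chi_k)$ we have $1\le\min\{1,2^{-k}\mu(y)\}(1+2^k\operatorname{dist}(x,y))$. Hence $f_k=(1-\chi_k)\varphi_k(\Lambda_0)\Lambda^{-1}w$ satisfies
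$$\|f_k\|_j\le C2^{k(j-2)}c_k\quad(j=0,3),\qquad c_k=2^k\|\min\{1,2^{-k}\mu\}^2w\|_0.$$
Interpolation gives $\|\sum f_k\|_2^2\le C\sum c_k^2\le C\|\mu w\|_0^2$. ∎

Let $\mathcal A$ be a selfadjoint classical $\psi$do on $\Sigma$ with principal symbol $\mathfrak a$, acting componentwise on pairs of functions.

**Proposition 1.2.** *If $\mu_0$ is large enough, then*
$$N_-(\mathcal A+C\Lambda_0^2+\tau^3\widehat b+C\mu^2)-C\le\mathcal N(\tau)\le N_-(\mathcal A-C\Lambda_0^2+\tau^3\widehat b-C\mu^2)+C.$$
*For $\lambda$ outside the Dirichlet spectrum, $\mu_0$ and $C$ depend on the $b_i$ only through bounds for $\sup|b_i|$.*

*Proof.* We may assume that $\lambda$ is not a Dirichlet eigenvalue. Otherwise add to $A$ a small multiple of the projection onto the eigenspace. This smoothing term changes $G$ by an operator of finite rank and changes no principal symbol.

Let $K^\lambda$ be the Dirichlet Poisson operator for $A-\lambda$, let $\Lambda=-\nu K^\lambda$, and let $Q=((K^{\bar\lambda})^*K^{\bar\lambda})^{1/2}$. Then $Q$ is an invertible elliptic $\psi$do of order $-\frac12$, and $\Lambda^*Q^{-2}\Lambda$ has principal symbol $\mathfrak a$. Put
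$$u=\gamma_0(\widetilde A_2-\lambda)^{-1}f,\qquad v=\gamma_0(\widetilde A_1^*-\bar\lambda)^{-1}g.$$
Subtracting the two forms, and using Green's formula, we get
$$(Gf,g)=(bu,v),\qquad(\Lambda+b_2)u=(K^{\bar\lambda})^*f.$$
The operator $\Lambda+b_2$ is injective, since $\lambda\in\varrho(\widetilde A_2)$. By polar decomposition, $f\mapsto u$ vanishes on the orthogonal complement of the range of $K^{\bar\lambda}$. It maps the closure of that range bijectively onto $\{u\in L_2:(\Lambda+b_2)u\in H^{1/2}\}$, with $\|f\|=\|Q^{-1}(\Lambda+b_2)u\|_0$. The same holds for $g\mapsto v$, with operators $Q',\Lambda'$ defined from $\bar\lambda$.

Now $\mathcal N(\tau)$ is the negative index of $\|f\|^2+\|g\|^2-2\tau^3\operatorname{Re}(Gf,g)$, that is, of
$$\|Q^{-1}(\Lambda+b_2)u\|_0^2+\|Q'^{-1}(\Lambda'+\bar b_1)v\|_0^2-2\tau^3\operatorname{Re}(bu,v).\tag{1.2}$$
By moving a constant from $b_2$ to $\Lambda$, and from $\bar b_1$ to $\Lambda'$, in the first two terms, we make $\Lambda$ and $\Lambda'$ invertible.

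Set $\tilde u=u+Sb_2u$ and $y=S'b_2u$, so that $(\Lambda+b_2)u=\Lambda(\tilde u+y)$. For large $\mu_0$, Lemma 1.1 shows that $u\mapsto\tilde u$ is invertible in $L_2$, with $\|\mu u\|_0\le2\|\mu\tilde u\|_0$. It maps the domain above onto $H^{3/2}$, and
$$\|\mu^2(u-\tilde u)\|_0+\|y\|_2\le C\|\mu\tilde u\|_0.$$
Define $\tilde v$ in the same way. Since $\tau^3|b|\le\mu^3$, we obtain
$$\|Q^{-1}\Lambda(\tilde u+y)\|_0^2=(\mathcal A\tilde u,\tilde u)+O(\|\tilde u\|_1^2+\|\mu\tilde u\|_0^2),$$
$$\tau^3|(bu,v)-(b\tilde u,\tilde v)|\le C\|\mu\tilde u\|_0\|\mu\tilde v\|_0.$$
Insertion in (1.2) proves the claim. ∎

Put $\mathbf V=\tau^3\widehat b+c\mu^2$ with fixed $c\in\mathbb R$. We identify small coordinate balls $O\subset\Sigma$ with subsets of $\mathbb T$, and identify their $L_2$ spaces unitarily. For a cutoff $\psi$, consider the statement
$$N_-(\mathcal A+\psi\mathbf V)=(2\pi)^{-d}\operatorname{vol}\{\mathfrak a<\tau^3\psi|b|\}+O(\tau^\kappa).\tag{1.3}$$

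**Lemma 1.3.** *Suppose that* (1.3) *holds on $\mathbb T$ for all such $O$, all $\psi\in C_0^\infty(O)$ with $0\le\psi\le1$, and all selfadjoint classical $\mathcal A$ of order 3 with positive principal symbol. Then it holds on $\Sigma$ with $\psi=1$, for every choice of the lower order terms of $\mathcal A$.*

*Proof.* The statement holds on $\Sigma$ for $\psi=0$. Using a partition of unity, it suffices to pass from $\psi_0$ to $\psi_1$ when $\psi_1-\psi_0$ is supported in one ball $O$.

Choose $\mathcal A'$ on $\mathbb T$ with the same principal symbol as $\mathcal A$ over $O$. Choose $\phi\in C_0^\infty(O)$ equal to $\pi/2$ on $\operatorname{supp}(\psi_1-\psi_0)$, and a cutoff $\chi\in C_0^\infty(O)$ equal to 1 on $\operatorname{supp}\phi$. Let $R$ be the rotation by the angle $\phi(x)$ between the two summands of $L_2(\Sigma)^2\oplus L_2(\mathbb T)^2$. Then
$$R^*(\psi_1\mathbf V\oplus\chi\psi_0\mathbf V)R=\psi_0\mathbf V\oplus\chi\psi_1\mathbf V,$$
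and $R^*(\mathcal A\oplus\mathcal A')R-\mathcal A\oplus\mathcal A'$ is bounded from $H^1$ to $H^{-1}$. Therefore $N_-(\mathcal A+\psi_1\mathbf V)+N_-(\mathcal A'+\chi\psi_0\mathbf V)$ lies between the two numbers
$$N_-(\mathcal A\pm C\Lambda_0^2+\psi_0\mathbf V)+N_-(\mathcal A'\pm C\langle D\rangle^2+\chi\psi_1\mathbf V).$$
The phase space volumes obey the corresponding exact identity, so (1.3) follows for $\psi_1$. ∎

## 2. Counting on a discrete torus

Let $X=(\mathbb Z/M\mathbb Z)^d$, let $Z$ be a compact convex subset of a Euclidean space, and let $z:X\to Z$ be any map. Put
$$\operatorname{Var}z=\sum_{x\in X}\sum_{i=1}^d|z(x+e_i)-z(x)|.$$
For a smooth matrix symbol $\sigma(z,\xi)$, $2\pi$-periodic in $\xi$, let $\check\sigma(z,x)=M^{-d}\sum_\xi\sigma(z,\xi)e^{ix\cdot\xi}$, summed over $\xi\in\frac{2\pi}MX$. Let $\operatorname{Op}\sigma$ be the matrix with entries
$$\tfrac12\big(\check\sigma(z(x),x-y)+\check\sigma(z(y),x-y)\big),\qquad x,y\in X.$$

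Write $|B|_1$ for the sum of the absolute values of the entries of $B$. The kernels $\check\sigma$ and $\partial_z\check\sigma$ decrease rapidly, uniformly in $M$, and $\sum_x|z(x+y)-z(x)|\le C|y|\operatorname{Var}z$. Hence
$$|\operatorname{Op}\sigma\operatorname{Op}\sigma'-\operatorname{Op}(\sigma\sigma')|_1\le C\operatorname{Var}z,\qquad|(\operatorname{Op}\sigma)B|_1+|B\operatorname{Op}\sigma|_1\le C|B|_1.\tag{2.1}$$
For Hermitian $B$ we also have
$$\pm B\le D_B,\qquad\operatorname{tr}D_B=|B|_1,\tag{2.2}$$
where $D_B$ is the diagonal matrix whose entries are the $\ell_1$-norms of the columns of $B$. For Hermitian $\sigma$ set
$$w_\pm(\sigma)=\sum_{x\in X}(2\pi)^{-d}\int_{[-\pi,\pi]^d}N_\pm(\sigma(z(x),\xi))\,d\xi.$$

**Theorem 2.1.** *Let $\sigma$ be a Hermitian $2\times2$ symbol such that $\nabla_\xi\det\sigma\ne0$ wherever $\det\sigma=0$. Then for all $M$, all maps $z$ and all Hermitian $B$,*
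$$|N_\pm(\operatorname{Op}\sigma+B)-w_\pm(\sigma)|\le C\big(M^{d-1}+\operatorname{Var}z+|B|_1\big).\tag{2.3}$$

In the proof we also allow one diagonal entry of a symbol to contain a singular term $\pm\operatorname{ct}$, where
$$\operatorname{ct}(\xi)=\cot\tfrac12(\xi_i-\theta),\qquad\theta/\pi\text{ irrational}.$$
It is quantized as $\pm\mathcal C$, where $\mathcal C=i(T+1)(T-1)^{-1}$ and $T=e^{i(D_i-\theta)}$ is a unitary shift in the variable $x_i$. All Hermitian symbols below are invertible for almost every $\xi$, for each $z$. We call such a symbol *tame* if it satisfies (2.3).

**Lemma 2.2.**

$1^\circ$ *For tameness it suffices to prove both lower bounds in* (2.3)*, or both upper bounds. It also suffices to consider diagonal $B$.*

$2^\circ$ *If $\sigma'$ is tame, then $\sigma$ is tame if and only if $\sigma\oplus\sigma'$ is.*

$3^\circ$ *Let $\sigma_1=E^*\sigma_2E$, where $E$ is smooth and invertible, and $E=1$ at $\xi_i=\theta$ if a singular term is present. Then $\sigma_1$ is tame if and only if $\sigma_2$ is.*

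*Proof.* The sum $w_++w_-$ is the dimension of the space. So is $N_++N_-$, after an arbitrarily small scalar perturbation. Together with (2.2) this gives $1^\circ$ and $2^\circ$.

For $3^\circ$, take $\mathbf E=\operatorname{Op}E$ in the smooth case. In the singular case write $E=1+(e^{i(\xi_i-\theta)}-1)E'$ and take $\mathbf E=1+(T-1)\operatorname{Op}E'$. Since $\mathcal C(T-1)=i(T+1)$, (2.1) gives in both cases
$$\mathbf E^*(\operatorname{Op}\sigma_2+B)\mathbf E=\operatorname{Op}\sigma_1+B',\qquad|B'|_1\le C(\operatorname{Var}z+|B|_1).$$
Thus $N_\pm(\operatorname{Op}\sigma_2+B)\ge N_\pm(\operatorname{Op}\sigma_1+B')$, and the lower bounds pass from $\sigma_1$ to $\sigma_2$. For the converse use $E^{-1}$. ∎

Call a real scalar symbol *one-way* if it is the sum of $\pm\operatorname{ct}$ and a smooth function, and has exactly one zero, a simple one, on each $\xi_i$-circle. Such a symbol equals $\pm e^2(\operatorname{ct}-q)$, where $e>0$ and $q$ are smooth, $e=1$ at $\xi_i=\theta$, and $q$ is independent of $\xi_i$. The class is stable under $C^1$-small smooth perturbations supported away from $\xi_i=\theta$.

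**Lemma 2.3.** *One-way symbols are tame.*

*Proof.* By Lemma 2.2 it suffices to consider $\mathcal C-Y$, where $Y=\operatorname{Op}q+D$ and $D$ is real and diagonal. The matrix $Y$ is block diagonal with respect to $x_i$. Let $\omega(t)=\frac12+\frac1\pi\arctan t$. We claim that
$$|N_-(\mathcal C-Y)-\operatorname{tr}\omega(Y)|\le M^{d-1}.\tag{2.4}$$

Put $U_t=e^{2\pi i\omega(Y+t)}$ for $-\infty<t\le0$. Then $Y+t=i(U_t^{-1}+1)(U_t^{-1}-1)^{-1}$, so that
$$\mathcal C-Y-t=2i(T-1)^{-1}(U_t^{-1}-T)(U_t^{-1}-1)^{-1}.$$
Consequently $N_-(\mathcal C-Y)=\sum_{t<0}\dim\ker(U_tT-1)$.

Since $-iU_t^{-1}\partial_tU_t>0$, the $M^d$ eigenvalue branches of $U_tT$ turn strictly counterclockwise. Their total angle is $2\pi\operatorname{tr}\omega(Y)$. So they pass through the $M$-th roots of unity $M\operatorname{tr}\omega(Y)$ times in all, up to an error of at most $M^d$. Conjugation by $e^{2\pi ix_i/M}$ fixes $U_t$ and multiplies $T$ by $e^{2\pi i/M}$. Hence all these roots are passed equally often, and (2.4) follows.

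By (2.4), tameness will follow from $\operatorname{tr}\omega(Y)=w_-(\operatorname{ct}-q)+O(M^{d-1}+\operatorname{Var}z+|D|_1)$. As $\omega$ is Lipschitz, we may take $D=0$. For $q_s=q/(1+s^2q^2)$, (2.1) gives
$$|(1+s^2Y^2)\operatorname{Op}q_s-Y|_1\le C\operatorname{Var}z,\qquad0\le s\le1.$$
Thus $Y(1+s^2Y^2)^{-1}-\operatorname{Op}q_s$ has trace norm $O(\operatorname{Var}z)$. Integration in $s$ yields $\operatorname{tr}\omega(Y)=\operatorname{tr}\operatorname{Op}(\omega(q))+O(\operatorname{Var}z)$. The last trace is a Riemann sum for $w_-(\operatorname{ct}-q)$, with error $O(M^{d-1})$. ∎

*Proof of Theorem 2.1.* Near a zero of $\det\sigma$ we may assume $\sigma_{22}\ne0$, since the rank there is 1. Completing the square gives
$$\sigma=E_\sigma^*(f_\sigma\oplus\pm1)E_\sigma,\qquad f_\sigma=\det\sigma/\sigma_{22},\tag{2.5}$$
where $E_\sigma$ is a smooth function of the value of $\sigma$. Some $\partial_{\xi_i}f_\sigma$ is nonzero. By the implicit function theorem, $f_\sigma=\pm e^2(\operatorname{ct}-q)$ locally, with $\theta$ away from the point considered. Extending $q$ and $\log e$ by cutoffs, we see that $f_\sigma$ agrees locally with a one-way symbol.

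*Symbols independent of $z$.* By (2.5) and a partition of unity,
$$\sigma^{-1}=s_0+\sum_{j=1}^{m-1}e_jF_j^{-1}e_j^*,$$
where $s_0$ is smooth, the $e_j$ are smooth columns and the $F_j$ are one-way. Only $O(M^{d-1})$ lattice frequencies are zeros of $\det\sigma$ or of some $F_j$. We redefine the symbols there so as to make them invertible, which changes all operators by rank $O(M^{d-1})$.

For an invertible Hermitian matrix $H$, the Birman–Schwinger principle says that $N_-(H-YY^*)-N_-(H)$ is the number of eigenvalues $>1$ of $Y^*H^{-1}Y$. Apply this first to $\sigma$ and then to the $F_j$, with Weyl's inequality for sums in between. Writing symbols for their operators, we get for diagonal $D\ge0$
$$N_-(\sigma-D)-N_-(\sigma)\le C\operatorname{tr}D+\sum_j\big[N_-(F_j-m\,e_j^*De_j)-N_-(F_j)\big]+CM^{d-1}.$$
By Lemma 2.3 the right side is $O(M^{d-1}+\operatorname{tr}D)$. Lattice point counting gives $N_-(\sigma)=w_-(\sigma)+O(M^{d-1})$. The same applies to $-\sigma$, so $\sigma$ is tame.

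*Deformation.* We show that in a small $C^1$-neighbourhood of a symbol $\sigma$ as in the theorem, either all Hermitian symbols are tame or none is. The theorem then follows from the path $\sigma(z_0+s(z-z_0),\xi)$, $0\le s\le1$.

By a partition of unity it suffices to compare two symbols $\sigma_0,\sigma_1$, close to $\sigma$, that agree outside a compact subset of one of finitely many small balls $O$ in $(z,\xi)$-space. If $\sigma$ is invertible on $\overline O$, then $\sigma_1=E^*\sigma_0E$ with $E=(\sigma_0^{-1}\sigma_1)^{1/2}$ defined by the binomial series, and Lemma 2.2 applies.

Otherwise (2.5) holds near $\overline O$. Extend $f_{\sigma_0},f_{\sigma_1}$ from $O$ to one-way symbols $F_0,F_1$ that agree wherever $\sigma_0=\sigma_1$. Let $\phi\in C_0^\infty(O)$ equal $\pi/2$ where $\sigma_0\ne\sigma_1$, and let $R$ rotate the first and third coordinates of $\mathbb C^3$ by the angle $\phi$. The matrix
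$$E=(E_{\sigma_1}\oplus1)^{-1}R\,(E_{\sigma_0}\oplus1)$$
extends by the identity outside $O$, and
$$E^*(\sigma_1\oplus F_0)E=\sigma_0\oplus F_1.$$
By Lemmas 2.2 and 2.3, $\sigma_0$ is tame if and only if $\sigma_1$ is. ∎

## 3. Summation over the frequency scales

Let $\mathcal A$ be a selfadjoint classical $\psi$do of order 3 on $\mathbb T$, with principal symbol $\mathfrak a>0$. Let $V$ be a complex and $W$ a real Borel function, with $|V|\le C_0\tau^3$ and $|W|\le C_0\tau^2$.

Fix $0<\eta<\frac12$, a small $\delta>0$ depending on $\mathfrak a$, and then a large $C_1$. Let $L$ be the least integer with $2^L\ge C_1\tau$. Choose a smooth $\zeta$ with values in $[0,1]$, equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$, and set
$$t_j=\delta8^j,\qquad V_j=V\zeta(|V|/t_j)\qquad(j\in\mathbb Z).$$
We take $C_1$ so large that $|V|\le t_{L-10}$. Let $m_k(v)=8^km(v/8^k)$, where $m$ is smooth and positive on $\mathbb C$, constant for $|v|\le1$, and equal to $|v|$ for $|v|\ge2$. We abbreviate $m_k(V(x))$ to $m_k(x)$; it is comparable to $8^k+|V(x)|$.

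For $k\le l$, the symbols $\mathcal O_{kl}$ and $\mathcal M_k$ denote operations of the form
$$\mathcal O_{kl}F(x)=\int|F(x+y+h)-F(x+y)|\,d\pi(y,h),\qquad\mathcal M_kF(x)=\int|F(x+y)|\,d\pi(y).$$
Here $\pi$ is a positive measure with $\int\langle2^ky\rangle^Nd\pi\le C_N$ for all $N$, and $|h|\le2^{-l}$ on its support. The measure may change from one occurrence to the next. Differences with a longer step $h$, integrated against a weight decreasing rapidly in $2^lh$, are dominated by such an $\mathcal O_{kl}$: divide $h$ into $\lceil2^l|h|\rceil$ equal steps.

**Proposition 3.1.** *For suitable such operations, put*
$$r_k=\sum_{j\le k}\sum_{l=k}^L2^{\eta(l-k)-\eta(k-j)}\mathcal O_{kl}V_j+2^{\eta(L-k)}\mathcal M_kW.$$
*Then*
$$\big|N_-(\mathcal A+\widehat V+W)-(2\pi)^{-d}\operatorname{vol}\{\mathfrak a<|V|\}\big|\le C\mathcal E,$$
*where*
$$\mathcal E=\sum_{k=0}^L2^{kd}\Big(2^{-k}+\int_{\mathbb T}\min\Big\{1,\frac{r_k}{m_k}\Big\}dx\Big).\tag{3.1}$$

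*Proof. Step 1: separating the frequencies.* We may restrict the form to $\mathbb C^2$-valued functions $u$ of mean zero. Write $u=\sum_{k\le L}u_k$, where $u_k=\varphi_k(D)u$ for $k<L$ and $u_L$ is the rest.

In $(\widehat Vu,u)=\sum_{j,k}(\widehat Vu_j,u_k)$, replace $V$ by $V_{j\wedge k}$, where $j\wedge k=\min\{j,k\}$. The integrand changes by at most
$$|V|\Big(\sum_{k:\,|V|<2t_k}|u_k|\Big)^2\le3\sum_{k:\,|V|<2t_k}t_k|u_k|^2,$$
by the Cauchy–Schwarz inequality.

For $k\ge j+4$, the multiplier $\Psi_k=\varphi(2^{3-k}D)$ preserves $u_j$ and annihilates $u_k$. Therefore
$$|(\widehat V_ju_j,u_k)|=|([\widehat V_j,\Psi_k]u_j,u_k)|\le\int\big(2^{\eta(k-j)}|u_j|^2+2^{-\eta(k-j)}|u_k|^2\big)\mathcal O_{kk}V_j\,dx.$$
Also $|W||u|^2\le C\sum_k2^{\eta(L-k)}|W||u_k|^2$. These last two types of error add up to at most $\sum_k\int W_k|u_k|^2$, where
$$W_k=C\Big(\sum_{l=k+4}^L2^{\eta(l-k)}\mathcal O_{ll}V_k+\sum_{j\le k-4}2^{-\eta(k-j)}\mathcal O_{kk}V_j+2^{\eta(L-k)}|W|\Big).$$
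For large $C_1$ we have $W_L\le C\tau^3\le t_L$. Moreover $\|u_L\|_0^2\le2\sum_{k\ge L}\|\varphi_k(D)u\|_0^2$.

Next let $\chi=\chi_0(2^{-L}D)$, where $\chi_0$ and $(1-\chi_0^2)^{1/2}$ are smooth, $\chi_0=1$ for $|\xi|\le4$, and $\chi_0=0$ for $|\xi|\ge8$. Commutation with these two cutoffs and Gårding's inequality place $\mathcal A$ between the operators
$$\mathcal A^\pm=\chi(\mathcal A\pm C\langle D\rangle^2)\chi+c_\pm(1-\chi^2)|D|^3,\qquad c_\pm>0.$$
Put $Y_k=8t_k(1-\zeta(|V|/2t_k))$. Then $\mathcal A+\widehat V+W$ lies between the operators
$$H^\pm=\mathcal A^\pm+\sum_{|j-k|\le3}\varphi_j(D)\widehat V_{j\wedge k}\varphi_k(D)\pm\sum_k\varphi_k(D)Y_k\varphi_k(D)\pm\sum_{k<L}\varphi_k(D)W_k\varphi_k(D).$$
We fix a sign and write $H$ for $H^\pm$.

Let $\mathcal H_k$ be the space of $\mathbb C^2$-valued trigonometric polynomials with frequencies in $2^k[-\pi,\pi)^d$. For small $\delta$, the frequencies $|\xi|\ge2^{L+3}$ decouple in $H$, and $H$ acts on them as a positive multiplier. We change this multiplier there to another smooth positive one, equal to $8^L$ for $|\xi|\ge2^{L+4}$, and restrict $H$ to $\mathcal H_{L+3}$. This does not change $N_-(H)$.

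*Step 2: model symbols.* Let $\sigma(x,v,\xi)$ be the symbol obtained from $H$ by replacing $\mathcal A\pm C\langle D\rangle^2$ by $\mathfrak a(x,\xi)$ and $V$ by the constant $v$, and omitting the $W_k$. Let $\partial_r$ be the radial derivative in $\xi$. For $0<|\xi|\le2^{L+2}$:

- $\sigma(x,8v,2\xi)=8\sigma(x,v,\xi)$, as long as $2\xi$ is also in this range;
- $\sigma=\mathfrak a+\widehat v$ when $|v|\ge C\delta|\xi|^3$;
- $\sigma-\mathfrak a-\widehat v=O(\delta|\xi|^3)$, and its radial derivative is $O(\delta|\xi|^2)$.

Thus for small $\delta$ the two diagonal entries of $\sigma$ are equal and positive, and $\partial_r\sigma>0$. Also $N_-(\sigma)$ is 1 if $\mathfrak a<|v|$, and 0 otherwise. For larger $|\xi|$ and $|v|\le t_{L-10}$, $\sigma$ is positive definite.

For $0\le k\le L$ define
$$\sigma_k^\uparrow=(1-\chi_k^\uparrow)\sigma+\chi_k^\uparrow C_2m_k(v),\qquad\sigma_k^\downarrow=(1-\chi_k^\downarrow)\sigma+\chi_k^\downarrow m_k(v)\begin{pmatrix}-1&0\\0&1\end{pmatrix}.$$
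The cutoffs are fixed smooth functions of $2^{-k}|\xi|$. The first rises from 0 to 1 on $2^{k+1}\le|\xi|\le3\cdot2^k$, with positive derivative inside that interval. The second falls from 1 to 0 on $2^{k-1}\le|\xi|\le2^k$. The constant $C_2$ is chosen so that $C_2m_k>\|\sigma\|$ for $|\xi|\le3\cdot2^k$. Put
$$J_k=\sigma_k^\downarrow+\sigma_k^\uparrow-\sigma\quad(0\le k\le L),\qquad I_k=\sigma_{k-1}^\downarrow+\sigma_k^\uparrow-\sigma\quad(1\le k\le L),$$
and $I_0=\sigma_0^\uparrow$, $I_{L+1}=\sigma_L^\downarrow$.

For $k\le L$, apart from $I_0$, the quotients $J_k/m_k$ and $I_k/m_k$ are two fixed smooth functions of $2^{-k}\xi$ and of
$$z=\Big(x,\frac v{8^k+|v|}\Big)\in Z=[0,1]^d\times\{w\in\mathbb C:|w|\le1\}.$$
They are constant in $\xi$ near the boundary of $[-\pi,\pi]^d$, so they extend periodically. They satisfy the hypothesis of Theorem 2.1, for the following reasons.

- Where $\chi_k^\uparrow<1$, we have $\partial_r\sigma_k^\uparrow>0$ and $\operatorname{tr}\sigma_k^\uparrow>0$. For $|w|=1$ the normalized symbol is $(1-\chi_k^\uparrow)\widehat w+C_2\chi_k^\uparrow$. It is singular only where $0<\chi_k^\uparrow<1$, and there its trace and radial derivative are positive.
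- We have $\det\sigma_k^\downarrow=(1-\chi_k^\downarrow)^2\det\sigma-(\chi_k^\downarrow m_k)^2$. At a zero, $|w|<1$, $\chi_k^\downarrow<1$ and $\sigma\ge0$. Then $\partial_r\det\sigma>0$, and hence $\partial_r\det\sigma_k^\downarrow>0$.

The same argument applies to $I_{L+1}/m_{L+1}$, which is independent of $v$ for $|v|\le t_{L-10}$.

Sampling on the lattice $X_k=a+2^{-k}\mathbb Z^d\subset\mathbb T$, where $a\in\mathbb T$ is arbitrary, identifies $\mathcal H_k$ unitarily with $\ell_2(X_k)^2$. With $v=V(x)$, define on $\mathcal H_k$
$$\mathbf J_k=m_k^{1/2}\operatorname{Op}(J_k/m_k)m_k^{1/2},\qquad\mathbf I_k=m_k^{1/2}\operatorname{Op}(I_k/m_k)m_k^{1/2}.$$
The last operator $\mathbf I_{L+1}$ is defined in the same way on $\mathcal H_{L+3}$.

The symbols $I_k,J_k,J_{k-1}$ and the weights $m_k,m_{k-1}$ are Lipschitz in $v$ and constant for $|v|\le2t_{k-6}$. Their values at $V(x)$ are therefore Lipschitz functions of $V_{k-6}(x)$. In particular $V$ may be replaced by $V_{k-6}$ in the definition of $z$.

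*Step 3: gluing.* Choose smooth real multipliers $c_k,s_k$, fixed functions of $2^{-k}\xi$, with $c_k^2+s_k^2=1$. We require $c_k=1$ for $|\xi|\le2^k$ and $s_k=1$ for $|\xi|\ge2^{k+1}$. With the conventions $s_{-1}=c_{L+1}=1$, define
$$U(f_0,\dots,f_{L+1})=(u,g_0,\dots,g_L),\qquad u=\sum_{k=0}^{L+1}s_{k-1}c_kf_k,\quad g_k=s_kf_k-c_kf_{k+1}.$$
Here $f_k,g_k\in\mathcal H_k$ for $k\le L$, and $f_{L+1},u\in\mathcal H_{L+3}$.

At a frequency with $2^k\le|\xi|\le2^{k+1}$, $0\le k\le L$, the map $(f_k,f_{k+1})\mapsto(u,g_k)$ is orthogonal, and $\sigma=J_k=I_k=I_{k+1}$. For $j<k$ we have $g_j=f_j$ and $J_j=I_j$. For $j>k$ we have $g_j=-f_{j+1}$ and $J_j=I_{j+1}$. At the remaining frequencies $U$ is a signed permutation. So $U$ is unitary, and
$$U(\xi)^*\Big(\sigma\oplus\bigoplus J_k\Big)U(\xi)=\bigoplus I_k.\tag{3.2}$$
The symbols are positive definite outside their frequency cubes. Hence for all $\xi\in\mathbb R^d\setminus0$,
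$$N_-(\sigma)+\sum_kN_-(J_k)=\sum_kN_-(I_k).\tag{3.3}$$

From now on we take $f_0=0$. This has codimension 2 and means that $u$ has mean zero. Put $\mathcal G=H\oplus\bigoplus\mathbf J_k$ and $\mathcal I=\bigoplus_{k\ge1}\mathbf I_k$. We claim that the column of $U^*\mathcal GU-\mathcal I$ belonging to a lattice basis vector $e$, in component $k$ at the point $x$, has
$$\ell_1\text{-norm}\le C(4^k+r_k(x)),\qquad\text{where }r_{L+1}=0.\tag{3.4}$$

Let $\mathcal G^x,\mathcal I^x$ be the Fourier multipliers with symbols frozen at $(x,V(x))$. By (3.2), the column equals
$$U^*(\mathcal G-\mathcal G^x)Ue-(\mathcal I-\mathcal I^x)e.$$
The only $g$-components of $Ue$ are $g_{k-1}$ and $g_k$, and their lattice values decrease rapidly in $2^k(y-x)$. For its first component $u$, the function $\chi u$ is a wave packet:
$$|\partial^\alpha(\chi u)(y)|\le C_{\alpha,N}2^{k|\alpha|+kd/2}\langle2^k(y-x)\rangle^{-N}.$$
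The same holds for $\varphi_j(D)u$, $j<L$, which vanishes unless $|j-k|\le1$. The map $U^*$ is bounded in $\ell_1$ on the $g$-components. For $u'$ with frequencies in $|\xi|\le2^{L+3}$, and with $f_0$ discarded,
$$\|U^*(u',0)\|_{\ell_1}\le C\sum_j2^{jd/2}\|\varphi_j(D)u'\|_{L_1}.$$
The right side is bounded for wave packets. There are four kinds of terms.

(i) The function $(\mathcal A\pm C\langle D\rangle^2-\mathfrak a(x,D))\chi u$, with $x$ frozen, is $4^k$ times a wave packet. Indeed, $\mathfrak a(y,\xi)-\mathfrak a(x,\xi)$ vanishes at $y=x$, and the other terms have order 2. It contributes $O(4^k)$.

(ii) The terms containing $\widehat V_{i\wedge j}$ and $Y_j$ have the form $\varphi_i(D)(F(V)-F(V(x)))\varphi_j(D)u$, where $F(V)$ is a Lipschitz function of $V_{k-6}$. They contribute at most $\mathcal O_{kk}V_{k-6}(x)$.

(iii) The terms containing $W_j$ contribute at most $\sum_{|j-k|\le1,\,j<L}\mathcal M_kW_j(x)$. This is bounded by $Cr_k(x)$, because these $V_j$ are Lipschitz functions of $V_{k-6}$.

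(iv) For $\mathbf I_k$, $\mathbf J_k$ and $\mathbf J_{k-1}$, the $(y,y')$-entry differs from the frozen one by at most
$$C_N\langle2^k(y-y')\rangle^{-N}(\Delta(y)+\Delta(y')),\qquad\Delta(y)=|V_{k-6}(y)-V_{k-6}(x)|+8^k|y-x|.$$
Here we use $|\sqrt{mm'}-m|\le|m-m'|$ for the weights. These terms contribute at most $C4^k+\mathcal O_{kk}V_{k-6}(x)$.

For $k=L+1$, (ii) and (iii) are absent and $V_{k-6}=0$. This proves (3.4).

*Step 4: counting.* By (2.2) and (3.4), the number $N_-(H)+\sum N_-(\mathbf J_k)$ lies, up to $O(1)$, between the two numbers
$$\sum_{k\ge1}N_-\big(\mathbf I_k\pm C(4^k+r_k)\big).$$
Conjugate each term by $m_k^{-1/2}$ and apply Theorem 2.1. A diagonal entry of the perturbation that exceeds 1 is removed by a change of rank one. We may assume that $r_k$ includes the nearest neighbour differences of $V_{k-6}$. Since
$$\Big|\frac v{8^k+|v|}-\frac{v'}{8^k+|v'|}\Big|\le\frac{2|v-v'|}{8^k+|v|},$$
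the errors for $\mathbf I_k$ and $\mathbf J_k$, including $\operatorname{Var}z$, are then at most
$$C2^{k(d-1)}+C\sum_{x\in X_k}\min\{1,r_k(x)/m_k(x)\}.$$

Finally average over the translation $a\in\mathbb T$, on which $H$ does not depend. The lattice sums become integrals, and the errors add up to $O(\mathcal E)$. By (3.3) the main terms combine to $(2\pi)^{-d}\operatorname{vol}\{\mathfrak a<|V|\}+O(1)$. ∎

## 4. Coefficients with jumps and zeros

By Proposition 1.2 and Lemma 1.3, the estimates in Theorem 0.1 follow once we show that $\mathcal E=O(\tau^\kappa)$ for
$$V=\tau^3\psi b,\qquad W=c\psi\mu^2.$$
Here $b$ is extended to $\mathbb T$ by the value 1 outside a ball slightly larger than $O$. This preserves the hypotheses on $b$.

**Proposition 4.1.** *If $b\in\mathcal B^\varepsilon$ with $\varepsilon\le1$, then $\mathcal E=O(\tau^\kappa)$, with $\kappa$ as in* (0.2).

*Proof.* Take $\eta=\varepsilon/4$. We have $\|\mathcal O_{kl}V_j\|_{L_1}\le C\tau^32^{-l\varepsilon}$ and $|W|\le C\tau^2$. Hence $\|r_k\|_{L_1}\le C\tau^32^{-k\varepsilon}$. Since $m_k\ge c8^k$,
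$$\mathcal E\le C\sum_{k=0}^L\Big(2^{k(d-1)}+2^{kd}\min\{1,\tau^32^{-k(3+\varepsilon)}\}\Big).$$
This is $O(\tau^{3d/(3+\varepsilon)})$ if $d<3+\varepsilon$, and $O(\tau^{d-\varepsilon})$ if $d>3+\varepsilon$.

In the remaining case $d=4$, $\varepsilon=1$, we must avoid a logarithm. The term containing $W$ contributes $O(\tau^3)$. Put
$$T_i=V_i-V_{i+1},\qquad Z_i=t_i\zeta(|V|/t_{i-1}),$$
and let $g_i$ be the sum of their total variations. These are uniformly Lipschitz functions of $V$, whose derivatives are supported where $|V|$ is comparable to $t_i$. So $\sum_ig_i\le C\tau^3$, by the chain rule for smooth approximations of $V$ and lower semicontinuity.

Since $V_j=\sum_{i\ge j}T_i$, the first term of $r_k$ is at most $\sum_i\rho_{ik}$, where
$$\rho_{ik}=2^{-\eta\max\{k-i,0\}}\sum_{l=k}^L2^{\eta(l-k)}\mathcal O_{kl}T_i.$$
It suffices to find $c>0$ such that
$$2^{4k}\int\min\{1,\rho_{ik}/m_k\}\,dx\le C2^{-c|i-k|}g_i.\tag{4.1}$$
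For $i\le k$ this follows from $\|\mathcal O_{kl}T_i\|_{L_1}\le C2^{-l}g_i$.

For $i>k$ put $R=2^{(i-k)/4}$, and regard all functions as periodic on $\mathbb R^4$. Call a dyadic cube $Q$ of side $2^{-k}$ *dense* if $|3Q\cap\{T_i\ne0\}|>R^{-1}|Q|$. We split the integral in (4.1) into three parts.

Where $|V(x)|>t_{i-1}$, we have $m_k\ge c8^i$, and the contribution is at most $C8^{k-i}g_i$.

Next suppose that $|V(x)|\le t_{i-1}$ and that $x$ is within distance $R2^{-k}$ of a dense cube. Then $Z_i(x)=0$, while $Z_i=t_i$ on $\{T_i\ne0\}$. Thus
$$\int_{|h|\le CR2^{-k}}|Z_i(x+h)-Z_i(x)|\,dh\ge t_iR^{-1}2^{-4k}.$$
Integration in $x$ shows that $2^{4k}$ times the measure of this set is at most $CR^68^{k-i}g_i=CR^{-6}g_i$.

For the remaining $x$, the part $|y|>R2^{-k}$ of the measure defining $\mathcal O_{kl}$ has mass $O(R^{-1})$. In the other part, $x+y$ lies in a cube $Q$ that is not dense. On $3Q$ the function $T_i$ vanishes on at least half of the volume. The Sobolev–Poincaré and Hölder inequalities give
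$$\|T_i\|_{L_1(3Q)}\le(R^{-1}|Q|)^{1/4}\|T_i\|_{L_{4/3}(3Q)}\le CR^{-1/4}2^{-k}|\nabla T_i|(3Q).$$
For $|h|\le2^{-l}$ it follows that
$$\int_Q|T_i(\cdot+h)-T_i|\le C\min\{2^{-l},R^{-1/4}2^{-k}\}\,|\nabla T_i|(3Q)\le CR^{-1/8}2^{-(k+l)/2}|\nabla T_i|(3Q).$$
Summing over $Q$ and $l$, we get a contribution $O(R^{-1/8}g_i)$. This proves (4.1). ∎

For higher regularity we use a theorem of Tarama, stated and strengthened by Ghisi and Gobbino in [GG13], Sect. 2: *if $\beta\in C^\varepsilon(\mathbb T)$ is real and $\varepsilon>1$, then $|\beta|^{1/\varepsilon}\in W^{1,1}(\mathbb T)$.* Applied to real and imaginary parts, it gives for complex $\beta\in C^\varepsilon(\mathbb T)$
$$\int_{\beta\ne0}|\nabla\beta|\,|\beta|^{1/\varepsilon-1}dx<\infty.\tag{4.2}$$

**Lemma 4.2.** *Let $\beta$ be piecewise $C^\varepsilon$ on $\mathbb T$, $\varepsilon>1$. Let $\eta=1/(3+\varepsilon)$, let $k_0$ be the least integer with $2^{k_0}\ge\tau^{3/(3+\varepsilon)}$, and put $M_k=8^k+\tau^3|\beta|$. There are sets $G_k(\beta)\subset\mathbb T$, numbers $P_k\ge2^{\eta(L-k)}$ and an exponent $N$ such that, for $k_0\le k\le L$,*
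$$M_k(x+y)\le C\langle2^ky\rangle^NM_k(x)\qquad\text{for }x\in G_k(\beta)\text{ and all }y,\tag{4.3}$$
$$\int\frac{\tau^3|\beta(x+h)-\beta(x)|}{M_k(x+h)+M_k(x)}\,dx\le C|h|P_k,\qquad|\mathbb T\setminus G_k(\beta)|\le C2^{-k}P_k.\tag{4.4}$$
*Moreover,*
$$\sum_{k=k_0}^L2^{k(d-1)}P_k\le C\big(\tau^{3d/(3+\varepsilon)}+\tau^{d-1}\big).\tag{4.5}$$

*Proof.* Let $\beta_i$ be the pieces and $\Gamma$ the interface. Set
$$P_k=2^{\eta(L-k)}+\sum_i\int\frac{\tau^3|\nabla\beta_i|}{8^k+\tau^3|\beta_i|}\,dx.$$
With a large constant $C_3$, let $G_k(\beta)$ consist of the $x$ such that
$$\operatorname{dist}(x,\Gamma)>2^{-k+\eta(L-k)},\qquad\tau^3\sum_{1\le|\alpha|<\varepsilon}2^{-k|\alpha|}|\partial^\alpha\beta(x)|\le C_3M_k(x).$$

For $k\ge k_0$, the Taylor remainder of $\tau^3\beta_i$ is $O(8^k|2^ky|^\varepsilon)$. This gives (4.3) when $|y|<\operatorname{dist}(x,\Gamma)$. For larger $|y|$ we use $\tau^3\le C8^k|2^ky|^{3/\eta}$.

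Along any path from $v_0$ to $v_1$ in $\mathbb C$, and for $s>0$,
$$\frac{|v_1-v_0|}{2s+|v_0|+|v_1|}\le3\int\frac{|dv|}{s+|v|}.$$
To see this, suppose $|v_0|\ge|v_1|$ and integrate over the initial arc of length $|v_1-v_0|$, on which $|v|\le3|v_0|$. This inequality proves the first bound in (4.4) away from the $|h|$-neighbourhood of $\Gamma$. On that neighbourhood the integrand is at most 1.

Suppose that $x$ satisfies the first condition defining $G_k(\beta)$ but not the second. A polynomial of bounded degree is comparable to its norm on a fixed fraction of the unit ball. So for large $C_3$, we have $\tau^3|\beta(x+h)-\beta(x)|\ge M_k(x)$ for a fixed fraction of the $h$ with $|h|\le2^{-k}$. For these $h$ the integrand in (4.4) is at least $\frac13$. Averaging in $h$ gives the second bound in (4.4).

In (4.5), the term $2^{\eta(L-k)}$ contributes $O(\tau^{d-1}+\tau^\eta)$. By (4.2) and Young's inequality, the integrals in $P_k$ are $O((\tau2^{-k})^{3/\varepsilon})$. If $d-1\ne3/\varepsilon$, summing a geometric series gives (4.5). If $d-1=3/\varepsilon$, we sum under the integral sign, using
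$$\sum_k\frac{2^{k(d-1)}}{8^k+s}\le Cs^{1/\varepsilon-1},$$
and (4.2) gives $O(\tau^{3/\varepsilon})=O(\tau^{d-1})$. ∎

*Proof of Theorem 0.1, $1^\circ$ and $2^\circ$.* Proposition 4.1 proves (0.2) for $\varepsilon\le1$. Let $\varepsilon>1$. Apply Lemma 4.2 to $\psi$, $b$ and $\psi b$, and let $P_k$ be the sum of the three resulting numbers. Put $G_k=G_k(\psi)\cap G_k(b)$. Multiplying the two estimates (4.3), and using $8^k\le C\tau^3$, we get
$$\tau^3\psi(x+y)|b(x+y')|\le C\langle2^ky\rangle^N\langle2^ky'\rangle^Nm_k(x)\qquad\text{for }x\in G_k.\tag{4.6}$$
Together with (4.4) for $\psi b$, this gives
$$\int_{G_k}\frac{\mathcal O_{kl}V_j}{m_k}\,dx\le C2^{-l}P_k.$$
Since $\psi\mu^2\le4^k+2^{-k}\psi\mu^3$, it follows from (1.1) and (4.6) that $\mathcal M_kW\le C2^{-k}m_k$ on $G_k$. On the complement of $G_k$, and for $k<k_0$, we bound the minimum in (3.1) by 1. Therefore
$$\mathcal E\le C2^{k_0d}+C\sum_{k=k_0}^L2^{k(d-1)}P_k=O(\tau^\kappa).\tag{4.7}$$
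This proves (0.2), and (0.3) follows by inverting the counting function.

For $2^\circ$, apply Lemma 4.2 only to $\psi$, with a large regularity index $\varepsilon'$, and put $G_k=G_k(\psi)$. Now $m_k$ is comparable to $8^k+\tau^3\psi$, so (4.6) still holds. Also
$$|V(x+h)-V(x)|\le C\tau^3|\psi(x+h)-\psi(x)|+\tau^3\psi(x)|b(x+h)-b(x)|.$$
The preceding argument applies, with $2^{-l}P_k$ replaced by $2^{-l}P_k+2^{-l\varepsilon}$. It adds $\sum_k2^{k(d-\varepsilon)}=O(\tau^{d-\varepsilon})$ to (4.7). Choose $\varepsilon'$ so large that $\eta<\varepsilon$ and $3d/(3+\varepsilon')\le d-\varepsilon$. Then $\mathcal E=O(\tau^{d-\varepsilon})$. ∎

## 5. Optimality

If $\kappa=d-1$, take the unit ball, $A=-\Delta$ and distinct constants $b_1,b_2$. Spherical harmonics of degree $l$ give an s-number of order $l^{-3}$, with multiplicity at least $cl^{d-1}$. Thus $\mathcal N(\tau)$ has jumps of size $c\tau^{d-1}$, and the remainder is not $o(\tau^{d-1})$. The following theorem covers the other cases and completes the proof of Theorem 0.1, $3^\circ$.

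**Theorem 5.1.** *Let $\kappa>d-1$. Let $A$ and $\Omega$ be arbitrary, let $b_1=0$, and let $\lambda$ be large negative. There are a real $b=b_2\in\mathcal B^\varepsilon$ and a sequence $\tau_m\to\infty$ such that*
$$\mathcal N(\tau_m)\le C(b)\tau_m^d-\tau_m^\kappa/\log\tau_m.$$
*If $\kappa=3d/(3+\varepsilon)$, one can take $b\in C^\varepsilon(\Sigma)$.*

*Proof.* We construct $b=\sum b^{(m)}$, with $|b|\le1$ and with smooth $b^{(m)}$ supported in the interiors of disjoint closed coordinate balls $B_m$. Suppose $b'=\sum_{i<m}b^{(i)}$ has been chosen. Fix a nonzero $\psi\in C_0^\infty(\{|x|<1\})$ with $0\le\psi\le1$. In coordinates centred in $B_m$, put
$$b''(x)=\alpha\,\psi(x/\ell)\cos(x_1/r),\qquad r\to0,$$
with the following choice of parameters.

- If $\kappa=3d/(3+\varepsilon)$, let $\ell$ be small and fixed, and $\alpha=\alpha_0r^\varepsilon$. Then $\|b''\|_{C^\varepsilon}\le C\alpha_0$.
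- Otherwise $\kappa=d-\varepsilon$, $\varepsilon<1$ and $d\ge4$. Let $\ell=r^{\varepsilon/d}$ and $\alpha=\alpha_0$. Then $\|b''(\cdot+h)-b''\|_{L_1}\le C\alpha_0r^\varepsilon\min\{1,|h|/r\}\le C\alpha_0|h|^\varepsilon$.

The constant $\alpha_0>0$ may be as small as we wish. Define $\tau$ by $\tau^3\alpha r^3=\theta$, where $\theta>0$ is small and fixed. In both cases $(\ell/r)^d$ is comparable to $\tau^\kappa$ as $r\to0$. With $c_1$ independent of $\theta$ and $r$,
$$C(b'+b'')\tau^d\ge C(b')\tau^d+c_1\theta^{d/3}(\ell/r)^d.\tag{5.1}$$

Let $\mu',\mu''$ be the local wave numbers of $b',b''$. That of $b'+b''$ is their maximum. Take a smooth partition $\chi_1^2+\chi_2^2=1$, independent of $r$, with $\chi_2$ supported in $B_m$ and equal to 1 on a fixed neighbourhood of $\operatorname{supp}b''$. Then $\chi_1\mu''$ and $\chi_2\mu'$ are bounded. Localizing the form in Proposition 1.2, we find for the coefficient $b'+b''$ that
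$$\mathcal N(\tau)\le N_-(\mathcal A-C_m\Lambda_0^2+\tau^3\widehat{b'}-C\mu'^2)+N_-(\mathcal A-C_m\Lambda_0^2+\tau^3\widehat{b''}-C\mu''^2)+C.\tag{5.2}$$
Since $b'$ is smooth and $\kappa>d-1$, Section 4 and Lemma 1.3 show that the first term is $C(b')\tau^d+o(\tau^\kappa)$.

For the second term, cover $\operatorname{supp}b''$ by $O((\ell/s)^d)$ cubes of side $s=c_2r\theta^{-1/2}$ with disjoint interiors, and let $S$ be their union. Require $u$ and $v$ to be orthogonal to the affine functions on each cube. The fractional Poincaré inequality gives
$$\|u\|_{L_2(S)}+s\|\nabla u\|_{L_2(S)}\le Cs^{3/2}\|u\|_{3/2},$$
and likewise for $v$. One integration by parts in $x_1$ then yields
$$\tau^3|(b''u,v)|\le C\tau^3\alpha rs^2\|u\|_{3/2}\|v\|_{3/2}=Cc_2^2\|u\|_{3/2}\|v\|_{3/2}.$$
For small $c_2$ this is absorbed by $\mathcal A$. Since $\mu''\le C/r$, the remaining terms are absorbed after imposing $O(r^{-2d/3})=o((\ell/r)^d)$ further linear conditions. So for small $r$, the second term in (5.2) is at most $C\theta^{d/2}(\ell/r)^d$, with $C$ independent of $\theta$.

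Fix $\theta$ so small that $C\theta^{d/2}<\frac12c_1\theta^{d/3}$. Then (5.1) and (5.2) give, for the coefficient $b'+b''$ and all small $r$,
$$\mathcal N(\tau)\le C(b'+b'')\tau^d-c_m\tau^\kappa,\qquad c_m>0.$$
Choose $r$ so that $\tau>m$ and $c_m>2/\log\tau$, and put $b^{(m)}=b''$.

Both $G$, in operator norm, and $C(b)$ depend continuously on $b\in L_\infty$. Hence for some $\tau_m$ slightly below $\tau$, the required inequality holds for every coefficient sufficiently close to $b'+b''$ in $L_\infty$. It remains to choose the later constants $\alpha_0$ so small that all these inequalities persist and the series converges in the required class. ∎
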